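\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\epsilon}
\newcommand{\U}{\mathbb U}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{A short proof that three conjectures about character sums are equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Mangerel showed that the P\'olya--Vinogradov bound can be improved to $o(\sqrt q\log q)$ precisely when $L(1,\psi)=o(\log q)$ for odd primitive characters $\psi$ mod $q$. We give a short, self-contained proof. It uses no zero-free region, no mean value theorem for multiplicative functions, and nothing about the primes beyond the divergence of $\sum 1/p$. The main step applies Ingham's proof that $L(1,\chi)\neq 0$ to a limit of rescaled $L$-functions. We also recover their companion theorem on short character sums.
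\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three bounds for sums of Dirichlet characters}
For a primitive character $\chi$ of conductor $q>1$, write
\[
S(\chi,N):=\sum_{n\leq N}\chi(n)\quad\text{and}\quad M(\chi):=\max_{1\leq N\leq q}|S(\chi,N)|.
\]
Three classical estimates are:
\begin{itemize}
\item $M(\chi)\ll\sqrt q\log q$, due to P\'olya and Vinogradov;
\item $S(\chi,N)=o(N)$ for $N\geq q^{1/4+\eps}$ and cube-free $q$, due to Burgess \cite{Bur};
\item $L(1+it,\chi)\ll\log q$ for bounded $t$.
\end{itemize}
The corresponding conjectures are that each $\ll$ can be replaced by $o(\cdot)$, and the exponent $\frac14$ by $0$. Following \cite{BG,FG,Man}, Granville and Mangerel \cite{GM} determined how these are related. Our purpose is to give a simple proof of their main theorem.

\begin{theorem}[Granville--Mangerel]\label{thm:main}
Each of these two assertions implies the other:
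\begin{itemize}
\item For some $\kappa_1>0$, the inequality $M(\chi)\geq\kappa_1\sqrt q\log q$ holds for infinitely many primitive characters $\chi\pmod q$.
\item For some $\kappa_3>0$, the inequality $|L(1,\psi)|\geq\kappa_3\log r$ holds for infinitely many odd primitive characters $\psi\pmod r$.
\end{itemize}
\end{theorem}

We prove it in the sharper form \cite[Corollary 1]{GM}, which concerns one character at a time. (Numbering refers to the arXiv version of \cite{GM}. The trivial character mod $1$ counts as primitive.)

\begin{proposition}\label{prop:ML}
Let $\chi\pmod q$ be primitive, $q>1$. Given a character $\xi\pmod\ell$, let $\psi$ denote the primitive character inducing $\chi\bar\xi$.

\noindent{\rm (a)} If $M(\chi)\geq\kappa\sqrt q\log q$ and $q$ is large in terms of $\kappa>0$, then there is a primitive $\xi$, with $\ell\ll_\kappa1$ and $\chi\bar\xi$ odd, for which $|L(1,\psi)|\gg_\kappa\log q$.

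\noindent{\rm (b)} If $\xi$ is primitive and $\chi\bar\xi$ is odd, then $|L(1,\psi)|\ll_\ell M(\chi)/\sqrt q+1$.
\end{proposition}

The same method gives their result on short sums.

\begin{theorem}[Granville--Mangerel]\label{thm:short}
Each of these two assertions implies the other:
\begin{itemize}
\item For some $\kappa_2>0$, infinitely many primitive $\chi\pmod q$ satisfy $|S(\chi,N)|\geq\kappa_2N$ for at least one integer $N\in[q^{\kappa_2},q]$.
\item For some $\kappa_3,T>0$, infinitely many primitive $\chi\pmod q$ satisfy $|L(1+it,\chi)|\geq\kappa_3\log q$ for at least one $t\in[-T,T]$.
\end{itemize}
\end{theorem}

The version for individual characters, including the fact that $t=0$ will do for characters of bounded order, is Proposition \ref{prop:SL} in section \ref{sec:short}.

\subsection{Logarithmic sums of multiplicative functions}
Let $\U$ be the closed unit disc, and for $f:\N\to\U$ put
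\[
A(f,x):=\sum_{n\leq x}\frac{f(n)}n\quad\text{and}\quad L(s,f):=\sum_{n\geq1}\frac{f(n)}{n^s}\quad(\Re s>1).
\]
The heart of the matter is to pass from one large value of $A(\psi,x)$ to a large value of $L(1,\psi)$. Our observation is that this has nothing to do with characters: a large logarithmic sum of a completely multiplicative function cannot die out.

\begin{proposition}\label{prop:key}
For each $\delta>0$ there is an $\eta\in(0,\frac12)$ such that, for every $Q\geq1/\eta$ and every completely multiplicative $f:\N\to\U$,
\[
\sup_{x\geq1}|A(f,x)|\geq\delta\log Q\quad\text{implies}\quad\sup_{x\geq Q}|A(f,x)|\geq\eta\log Q.
\]
\end{proposition}

In \cite{GM} this passage is made with a generalized Hal\'asz theorem, a strong form of the prime number theorem for arithmetic progressions, and a separate discussion of exceptional zeros. To find the character $\xi$, that paper follows Granville and Soundararajan \cite{GSPret} (see also Hildebrand \cite{Hil}), using the Montgomery--Vaughan minor arc bound \cite{MV} and repulsion between characters. Here Proposition \ref{prop:key} replaces the first group of tools, and one application of Cauchy--Schwarz (Lemma \ref{lem:exp}) replaces the second. The proof of Theorem \ref{thm:main} is complete by the end of section \ref{sec:exp}. It uses compactness, so we do not give explicit constants. Nor do we address the finer results of \cite{GM} at the scale $(\log q)^\Delta$, $\Delta<1$.

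The ingredients have a long history. Deducing non-vanishing from the positivity of $\zeta(s)^2L(s,f)L(s,\bar f)$ goes back to Ingham \cite{Ing} and Narasimhan \cite{Nar}. Closest to our use of it is the work of Mangerel \cite{Man}, who combined this product with lower bounds for sums of non-negative multiplicative functions to show that certain logarithmic sums are large. Rescaling by $x=Q^u$ and taking Laplace transforms is the point of view of Wirsing and of Granville and Soundararajan \cite{GSSpec,GSUnc}. Our last step is the familiar fact that a non-degenerate infinitely divisible distribution cannot have compact support. Lemma \ref{lem:exp} is a logarithmic form of a theorem of Daboussi \cite{Dab} (see also \cite{Kat}), proved by his device of splitting off the small prime factors \cite{Dab2}.

A recent preprint of OpenAI \cite{OAI} asserts that no Dirichlet $L$-function vanishes in $\Re s>\frac78$. By classical arguments such a half-plane makes all four assertions above false, and hence equivalent. That route rests on a far deeper theorem, and we make no use of it.

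\section{Connections between $M(\chi)$ and $L(1,\chi)$}

\subsection{P\'olya's expansion}
Write $e(t):=e^{2\pi it}$. If $\chi\pmod q$ is primitive then, for every integer $n$,
\begin{equation}\label{eq:gauss}
\sum_{a\bmod q}\chi(a)e(an/q)=g(\chi)\bar\chi(n),\quad\text{where }|g(\chi)|=\sqrt q.
\end{equation}
Suppose that $q>1$, and define
\[
P(\alpha):=\sum_{1\leq|n|\leq q}\frac{\chi(n)e(n\alpha)}n\quad\text{and}\quad P^*:=\max_\alpha|P(\alpha)|.
\]
For $0\leq\alpha\leq1$ and $1\leq|a|\leq q/2$, summing the geometric series gives
\[
\sum_{1\leq n\leq\alpha q}e(an/q)=\frac q{2\pi ia}(e(a\alpha)-1)+O(1).
\]
So, summing \eqref{eq:gauss} over $n\leq\alpha q$, we get $|S(\chi,\alpha q)|=\frac{\sqrt q}{2\pi}|P(\alpha)-P(0)|+O(\sqrt q)$. As $P$ has mean value $0$, we have $\frac12P^*\leq\max_\alpha|P(\alpha)-P(0)|\leq2P^*$, and therefore
\begin{equation}\label{eq:polya}
\frac{P^*}{4\pi}-O(1)\leq\frac{M(\chi)}{\sqrt q}\leq\frac{P^*}\pi+O(1).
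\end{equation}
The next lemma, proved in section \ref{sec:exp}, replaces $\alpha$ by a fraction of bounded denominator.

\begin{lemma}\label{lem:exp}
For each $\eps\in(0,1)$ there is a $K\geq 1$ with the following property. Given $q\geq2$ and $\alpha\in\mathbb R$, there are integers $b$ and $1\leq m\leq K$, and a real $N\in[1,q]$, such that
\[
\sum_{n\leq q}\frac{f(n)e(n\alpha)}n=\sum_{n\leq N}\frac{f(n)e(nb/m)}n+O(\eps\log q)+O_\eps(1)
\]
for all completely multiplicative $f:\N\to\U$.
\end{lemma}

\subsection{Two facts about $L$-values}
If $\theta$ is a non-principal character mod $k$ then its partial sums are at most $k$ in size, so partial summation gives
\begin{equation}\label{eq:tail}
\bigg|L(1+it,\theta)-\sum_{n\leq x}\frac{\theta(n)}{n^{1+it}}\bigg|\leq(2+|t|)\frac kx\qquad(x\geq1).
\end{equation}

Next, let $\xi$ be any character mod $\ell$ with $\chi\bar\xi$ odd, and let $\psi\pmod r$ be the primitive character inducing $\chi\bar\xi$. Then $r\mid q\ell$. Also $q\mid r\ell$, because the primitive character $\chi$ agrees with $\psi\xi$ on the integers coprime to $q\ell$. In particular $\psi(p)=0$ if $p\mid q$ and $p\nmid\ell$. Hence
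\begin{equation}\label{eq:prim}
q/\ell\leq r\leq q\ell\quad\text{and}\quad|L(1,\chi\bar\xi)|=|L(1,\psi)|\prod_{p\mid\ell}\bigg|1-\frac{\psi(p)}p\bigg|\asymp_\ell|L(1,\psi)|.
\end{equation}

\subsection{Deductions}

\begin{proof}[Proof of Proposition \ref{prop:ML}]
(a) By \eqref{eq:polya} there is an $\alpha$ with $|P(\alpha)|\geq3\kappa\log q$. Take $\eps$ to be a small multiple of $\kappa$. Apply Lemma \ref{lem:exp} with $f=\chi$ to the terms with $n>0$, and its complex conjugate with $f=\bar\chi$ to the terms with $n<0$. This gives $m\leq K\ll_\kappa1$, $b$ and $N$ for which
\[
\Sigma:=\sum_{1\leq|n|\leq N}\frac{\chi(n)e(nb/m)}n\quad\text{satisfies}\quad|\Sigma|\geq2\kappa\log q.
\]
If $(n,m)=d$, write $m=d\ell$ and $n=dk$, so that $(k,\ell)=1$ and $e(nb/m)=e(kb/\ell)$. By orthogonality, $e(kb/\ell)1_{(k,\ell)=1}=\sum_{\xi\bmod\ell}c_\xi\,\bar\xi(k)$ with $|c_\xi|\leq1$. Pairing $k$ with $-k$, we obtain
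\[
\Sigma=2\sum_{d\ell=m}\frac{\chi(d)}d\sum_{\substack{\xi\bmod\ell\\ \chi\bar\xi\text{ odd}}}c_\xi\,A(\chi\bar\xi,N/d).
\]
There are at most $\sum_{\ell\mid m}\phi(\ell)=m\leq K$ terms, so one of them has $|A(\chi\bar\xi,N/d)|\geq(\kappa/K)\log q$. Proposition \ref{prop:key}, with $Q=q$, then provides an $x\geq q$ with $|A(\chi\bar\xi,x)|\gg_\kappa\log q$. Being odd, $\chi\bar\xi$ is non-principal mod $q\ell$, so $A(\chi\bar\xi,x)=L(1,\chi\bar\xi)+O(K)$ by \eqref{eq:tail}. Thus $|L(1,\psi)|\gg_\kappa\log q$ by \eqref{eq:prim}. Finally, replacing $\xi$ by the primitive character that induces it does not change $\psi$.

(b) By \eqref{eq:gauss} for $\xi$, and then \eqref{eq:tail},
\[
\ell P^*\geq\bigg|\sum_{b\bmod\ell}\xi(b)P(b/\ell)\bigg|=2\sqrt\ell\,|A(\chi\bar\xi,q)|\geq2\sqrt\ell\,\big(|L(1,\chi\bar\xi)|-2\ell\big).
\]
Now use \eqref{eq:polya} and \eqref{eq:prim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
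An infinite set of primitive characters has unbounded conductors. Given the first assertion, part (a) supplies odd primitive characters $\psi\pmod r$ with $|L(1,\psi)|\gg\log q$, and $r\asymp q$ by \eqref{eq:prim}. This is the second assertion. For the converse, apply part (b) with $\xi=1$ and $\chi=\psi$.
\end{proof}

\section{Large logarithmic sums persist}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that the result fails for some $\delta>0$. Then there is a sequence of values $Q\to\infty$, each with its own $f$, such that the functions $h_Q(u):=A(f,Q^u)/\log Q$ satisfy
\[
\sup_{u\geq0}|h_Q(u)|\geq\delta\quad\text{and}\quad\sup_{u\geq1}|h_Q(u)|\to0.
\]
We have $h_Q(0)=1/\log Q$ and $|h_Q(u)-h_Q(v)|\leq|u-v|+1/\log Q$. Apply the Arzel\`a--Ascoli theorem on $[0,1]$ (after interpolating linearly between the multiples of $1/\log Q$). Along a subsequence, $h_Q$ converges uniformly on $[0,\infty)$ to a continuous function $h$, which has $|h|\leq1$, vanishes on $[1,\infty)$, and is not identically zero. Its Laplace transform
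\[
H(z):=\int_0^1h(u)e^{-zu}\,du
\]
is therefore a non-zero entire function. Fix a real $c>0$ with $H(c)\neq0$, and let
\[
G(w):=H(c-w)\overline{H(c-\bar w)}.
\]
Then $G$ is entire and, using the Riemann--Lebesgue lemma for the last property,
\begin{equation}\label{eq:G}
G(0)>0,\qquad|G(w)|\leq e^{2|w|},\qquad G(iv)\to0\ \text{ as }v\to+\infty.
\end{equation}

We now bring in multiplicativity. For $|w|\leq c/2$ put $s=1+(c-w)/\log Q$. Integrating term by term gives
\[
\frac{L(s,f)}{(c-w)\log Q}=\int_0^\infty h_Q(u)e^{-(c-w)u}\,du\to H(c-w),\quad\text{while}\quad\frac{\zeta(s)}{\log Q}\to\frac1{c-w},
\]
both uniformly in $w$. Since $L(s,\bar f)=\overline{L(\bar s,f)}$, it follows that
\[
G_Q(w):=\frac{\zeta(s)^2L(s,f)L(s,\bar f)}{(\log Q)^4}\to G(w)\quad\text{uniformly for }|w|\leq c/2.
\]
By the Euler product,
\[
\frac{G_Q'}{G_Q}(w)=\frac1{\log Q}\sum_{n\geq2}\frac{(2+2\Re f(n))\Lambda(n)}{n^{1+c/\log Q}}\exp\bigg(\frac{w\log n}{\log Q}\bigg),
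\]
which has non-negative Taylor coefficients at $w=0$. As $G(0)\neq0$, we have $G_Q'/G_Q\to G'/G$ uniformly near $0$, so $G'/G$ has non-negative Taylor coefficients too. Thus, near $0$,
\[
G(w)=G(0)\exp(a_1w+a_2w^2+\cdots)\quad\text{with every }a_k\geq0.
\]

For each $k$, the Taylor coefficients of $G(w)$ are therefore at least as large as those of $G(0)\exp(a_kw^k)$. Both functions are entire, so
\[
G(0)\exp(a_kw^k)\leq G(w)\leq e^{2w}\quad\text{for \emph{all} real }w>0.
\]
Letting $w\to\infty$ shows that $a_k=0$ for $k\geq2$. But then $G(w)=G(0)e^{a_1w}$ has constant modulus on the imaginary axis, contradicting \eqref{eq:G}.
\end{proof}

\section{Exponential sums with multiplicative coefficients}\label{sec:exp}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Choose $y$ with $\prod_{p\leq y}(1-1/p)\leq\eps^2$. In this proof $a$ denotes a positive integer with no prime factor $>y$, and $r$ one with no prime factor $\leq y$. The sum $\sum_a1/a$ converges, so we may choose $K\geq1$ with $\sum_{a>K}1/a\leq\eps$.

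Select integers $b$ and $1\leq m\leq K$ that minimize $|m\alpha-b|$, and let $N:=\min\{q,1/|m\alpha-b|\}$. For $n\leq N$ we have $e(n\alpha)=e(nb/m)+O(n/N)$, and these errors contribute $O(1)$ in total. It remains to show that
\[
R:=\sum_{N<n\leq q}\frac{f(n)e(n\alpha)}n\ll\eps\log q+O_\eps(1).
\]
We may assume that $N<q$. Then, for $1\leq|k|\leq K$, the number $k\alpha$ is at distance at least $1/N$ from every integer. The sums of $e(kn\alpha)$ over intervals are thus $O(N)$, and by partial summation
\begin{equation}\label{eq:geom}
\sum_{N<n\leq q}\frac{e(kn\alpha)}n\ll1\qquad(1\leq|k|\leq K).
\end{equation}

Factor each $n$ in $R$ as $n=ar$. The terms with $a>K$ contribute at most $\eps(1+\log q)$. For each $a\leq K$, changing the range $N/a<r\leq q/a$ to $N<r\leq q$ costs $O_\eps(1)$. Hence
\[
R=\sum_{N<r\leq q}\frac{f(r)B(r)}r+O(\eps\log q)+O_\eps(1),\quad\text{where }B(n):=\sum_{a\leq K}\frac{f(a)e(an\alpha)}a.
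\]
The integers $r$ form a union of residue classes mod $\prod_{p\leq y}p$, of density at most $\eps^2$. Using this, and then expanding $|B(n)|^2$ and bounding the off-diagonal terms by \eqref{eq:geom}, we find that
\[
\sum_{r\leq q}\frac1r\leq\eps^2\log q+O_\eps(1)\quad\text{and}\quad\sum_{N<n\leq q}\frac{|B(n)|^2}n\leq\zeta(2)\log q+O_\eps(1).
\]
The required bound for $R$ follows by Cauchy--Schwarz.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Short character sums and values on the $1$-line}\label{sec:short}

Theorem \ref{thm:short} is immediate from the following form of \cite[Proposition 1]{GM}.

\begin{proposition}\label{prop:SL}
Fix $\kappa,T>0$ and $k\geq1$. Let $\chi\pmod q$ be primitive, with $q$ sufficiently large in terms of these.

\noindent{\rm (a)} If $|S(\chi,x)|\geq\kappa x$ for some $x\in[q^\kappa,q]$, then $|L(1+it,\chi)|\gg_\kappa\log q$ for some real $t\ll_\kappa1$. If moreover $\chi^k$ is principal, then $|L(1,\chi)|\gg_{\kappa,k}\log q$.

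\noindent{\rm (b)} If $|L(1+it,\chi)|\geq\kappa\log q$ for some $|t|\leq T$, then $|S(\chi,N)|\geq\kappa'N$ for some integer $N\in[q^{\kappa'},q]$, where $\kappa'=\kappa'(\kappa,T)>0$.
\end{proposition}

In this section $x$ is large, $\sigma:=1+1/\log x$ and $s=\sigma+it$. We use Chebyshev's bound $\sum_{n\leq y}\Lambda(n)\ll y$ and the elementary estimate
\begin{equation}\label{eq:zeta}
\zeta(s)\ll|s-1|^{-1}+\log(2+|t|).
\end{equation}

\subsection{A weak form of Hal\'asz's theorem}
The next lemma and the method of proof are due to Hal\'asz \cite{Hal}; for the use of majorants see Montgomery \cite{Mon}. We include the proof for completeness.

\begin{lemma}\label{lem:hal}
If $f:\N\to\U$ is completely multiplicative and $|\sum_{n\leq x}f(n)|\geq\kappa x$, with $x$ large in terms of $\kappa>0$, then $|L(\sigma+it,f)|\gg_\kappa\log x$ for some real $t\ll_\kappa1$.
\end{lemma}

\begin{proof}
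Suppose that $|a_n|\leq b_n$ and $\sum b_nn^{-\sigma}<\infty$. Plancherel's theorem, applied first to the coefficients $a_nn^{-ij}$ and then to $b_n$, shows that uniformly for $j\in\mathbb Z$,
\[
\int_j^{j+1}\bigg|\sum_n\frac{a_n}{n^s}\bigg|^2dt\ll\int_1^\infty\bigg(\sum_{n\leq y}b_n\bigg)^2\frac{dy}{y^{2\sigma+1}}=\frac1{2\pi}\int_{\mathbb R}\bigg|\sum_n\frac{b_n}{n^s}\bigg|^2\frac{dt}{|s|^2}.
\]
Let $F(s):=L(s,f)$. The coefficients of $F'/F$ are bounded by $\Lambda(n)$, and those of $F^{3/4}$ (defined by the Euler product) by those of $\zeta^{3/4}$. So Chebyshev's bound and \eqref{eq:zeta} give, respectively,
\[
\int_j^{j+1}|F'/F|^2\,dt\ll\log x\quad\text{and}\quad\int_j^{j+1}|F|^{3/2}\,dt\ll(\log x)^{1/2}.
\]
Put $\mu_j:=\max_{j\leq t\leq j+1}|F(s)|/\log x\ll1$. Writing $|F'|=|F|^{1/4}|F|^{3/4}|F'/F|$ and using Cauchy--Schwarz, we get $\int_j^{j+1}|F'|\,dt\ll\mu_j^{1/4}\log x$. Hence, for $x\leq y\leq3x$,
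\[
W(y):=\sum_{n\leq y}f(n)\log n\,\log\frac yn=-\frac1{2\pi}\int_{\mathbb R}F'(s)\frac{y^s}{s^2}\,dt\ll Dx\log x,\quad\text{where }D:=\sum_{j\in\mathbb Z}\frac{\mu_j^{1/4}}{1+j^2}.
\]
On the other hand $\sum_{n\leq x}\log(x/n)\ll x$, so for $0<\eps\leq1$,
\[
W(e^\eps x)-W(x)=\eps\log x\sum_{n\leq x}f(n)+O(\eps x+\eps^2x\log x).
\]
Taking $\eps$ to be a small multiple of $\kappa$, we deduce that $D\gg\kappa^2$. The terms with $|j|>J$ contribute $O(1/J)$ to $D$, so $\mu_j\gg\kappa^8$ for some $j\ll\kappa^{-2}$.
\end{proof}

\subsection{Deductions}

\begin{proof}[Proof of Proposition \ref{prop:SL}]
(a) Lemma \ref{lem:hal} gives $t\ll_\kappa1$ with $|L(\sigma+it,\chi)|\gg_\kappa\log x\geq\kappa\log q$. For any $f:\N\to\U$ and $\Re z>1$, partial summation yields
\begin{equation}\label{eq:abel}
|L(z,f)|=\bigg|(z-1)\int_1^\infty\frac{A(f,y)}{y^z}\,dy\bigg|\leq\frac{|z-1|}{\Re z-1}\sup_{y\geq1}|A(f,y)|.
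\end{equation}
With $f(n)=\chi(n)n^{-it}$ and $z=\sigma$, this shows that $\sup_y|A(f,y)|\gg_\kappa\log q$. Proposition \ref{prop:key} and \eqref{eq:tail} now give $|L(1+it,\chi)|\gg_\kappa\log q$.

Suppose that $\chi^k$ is principal. Then $1-\Re p^{-ikt}\leq2k^2(1-\Re\chi(p)p^{-it})$ for every prime $p$. This is trivial if $p\mid q$, and otherwise follows from $|1-z^k|\leq k|1-z|$ for $|z|=1$. Dividing by $p^\sigma$, summing over $p$ and using the Euler products, we obtain
\[
\log\frac{\zeta(\sigma)}{|\zeta(\sigma+ikt)|}\leq2k^2\log\frac{\zeta(\sigma)}{|L(\sigma+it,\chi)|}+O(k^2)\ll_{\kappa,k}1.
\]
By \eqref{eq:zeta} this forces $t\ll_{\kappa,k}1/\log x$. So \eqref{eq:abel}, with $f=\chi$ and $z=\sigma+it$, gives $\sup_y|A(\chi,y)|\gg_{\kappa,k}\log q$. We conclude as before from Proposition \ref{prop:key} and \eqref{eq:tail}.

(b) If there is no such $N$, then \eqref{eq:tail}, partial summation and the bound $|S(\chi,N)|\leq N$ give
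\[
\kappa\log q\leq|L(1+it,\chi)|\ll(1+T)\bigg(1+\sum_{N\leq q}\frac{|S(\chi,N)|}{N^2}\bigg)\ll(1+T)(1+\kappa'\log q).
\]
This is false for large $q$ if $\kappa'$ is a small enough multiple of $\kappa/(1+T)$.
\end{proof}

\end{document}
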